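\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{rem}{Remark}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\RR{{\cal R}}
\def\E{{\sf E}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\begin{document}

\begin{center}
{\LARGE\bf On algebraic points of transcendental leaves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Movasati proved that a transcendental leaf of the Ramanujan foliation has at most one point with algebraic coordinates, and he asked what happens for other foliations of $\C^3$ defined over $\bar\Q$. We give an explicit polynomial vector field in $\C^3$, with integer coefficients, which has a Zariski dense leaf passing through all the rational points of a line. In higher dimension we show that every non-empty recursively enumerable subset of $\Q$ is, by means of one coordinate, the set of algebraic points of a transcendental leaf of one fixed vector field. We also construct a leaf whose set of rational points is not recursive, and a non-algebraic real periodic orbit with rational initial condition and rational period. The constructions use residues and the monodromy of a family of elliptic curves.
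\end{abstract}

\section{Introduction}

Many theorems of transcendental number theory say that a transcendental solution of an algebraic differential equation has few algebraic points. By the Hermite--Lindemann theorem, the curve $(z,e^z)$ has only one. By the Schneider--Lang theorem, a transcendental solution which is meromorphic of finite order in $\C$ has finitely many points over each number field (see \cite{lang}, and \cite{bost,her} for formulations in terms of foliations). Movasati \cite{mov} proved that a transcendental leaf of the foliation given by the Ramanujan relations has at most one algebraic point, although these leaves are uniformized by the disk. In the introduction of that article he asked how often a transcendental leaf of an arbitrary foliation of $\C^3$, defined over $\bar\Q$, can meet $\bar\Q^3$.

Without assumptions on growth or on geometric origin, the known results bound the number of points of bounded height in a compact piece of a leaf (see \cite{bin,gas}). There are transcendental entire functions all of whose derivatives are algebraic at all algebraic points \cite{sato}, but they come from interpolation and not from differential equations. We know of no earlier example of a transcendental one-dimensional leaf with infinitely many algebraic points. In this article we show that such leaves exist, and that their sets of algebraic points can be as complicated as any set which an algorithm can list.

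For a polynomial vector field in $\C^m$ and a non-singular point $p$, we write $L_p$ for the leaf through $p$ of the induced holomorphic foliation. A leaf is \emph{transcendental} if no algebraic curve contains it. Put
$$q(t):=(t+1)(t^2+t+1)$$
and consider the differential equation
\begin{equation}\label{main}
\left\{\begin{array}{l}
\dot t=t\,q(t)\,(u+q(t))\\
\dot u=q(t)\,(u+q(t))\\
\dot y=t\,q'(t).
\end{array}\right.
\end{equation}

\begin{theo}\label{three}
The leaf $L$ of (\ref{main}) through $(t,u,y)=(1,0,0)$ has the following properties:
\begin{enumerate}
\item It contains the point $(1,0,y)$ for every $y\in\Q$.
\item It is Zariski dense in $\C^3$.
\item All its algebraic points lie on the line $t=1,\ u=0$. If Schanuel's conjecture holds, they are exactly the points of part 1.
\end{enumerate}
\end{theo}

A proof of Schanuel's conjecture was announced by OpenAI in December 2026 (see \cite[\S 9]{feng} for an account). We use the conjecture only in the last sentence of Theorem \ref{three}.

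With more variables we can prescribe the algebraic points and determine them unconditionally. A subset of $\Q^r$ is \emph{recursively enumerable} if some algorithm lists its elements.

\begin{theo}\label{univ}
The following statements hold:
\begin{enumerate}
\item Let $\Lambda$ be a recursively enumerable subgroup of $\Q^r$. There are a polynomial vector field with integer coefficients in some $\C^s\times\C^r$, a point $p\in\Q^s$ and a transcendental leaf $L$ such that
$$L\cap\bar\Q^{s+r}=\{p\}\times\Lambda.$$
\item There is a single polynomial vector field $X$ with integer coefficients, in some $\C^m$, with the following property. For every non-empty recursively enumerable set $S\subset\Q$, it has a transcendental leaf $L$ such that all the points of $L\cap\bar\Q^m$ are rational and the first coordinate maps $L\cap\bar\Q^m$ bijectively onto $S$.
\end{enumerate}
\end{theo}

\begin{coro}\label{undec}
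There is a leaf of a polynomial vector field with integer coefficients for which no algorithm decides whether a given rational point belongs to it. For the vector field $X$ above, no algorithm decides whether the leaf through a given rational point has a second algebraic point.
\end{coro}

The idea of the proofs is the following. When we go around a pole of a differential form, its integral changes by $2\pi i$ times the residue. This change is rational if the residue is a rational multiple of $\frac{1}{2\pi i}$. We are not allowed to put $\pi$ in the equation or in the initial condition. However, a logarithm which vanishes at the initial point takes values in $2\pi i\Q$ at other points of the leaf. We place the poles at those points and divide by the logarithm, after modifying it so that it does not vanish at the initial point. For Theorem \ref{univ} we must also control all the other loops in the leaf. The Gauss--Manin connection of the Legendre family serves this purpose. Its monodromy is faithful, which allows us to work on a simply connected surface, and its traces single out the values $\pm2\pi i$ of the logarithm.

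The encoding of Diophantine equations by elementary functions is due to Richardson \cite{rich}. He used $\pi$ as a constant, and Laczkovich \cite{lacz} removed it from several of his problems. Other undecidable questions about algebraic differential equations can be found in \cite{dl}. The solution of Hilbert's tenth problem is an input here, as it is in those articles. The step which is particular to our problem is to make all the coordinates of a transcendental leaf return exactly to rational values.

In \S\ref{sec1} we prove Theorem \ref{three}. In \S\ref{adm} we introduce the functions which will be the coordinates of our leaves. In \S\ref{leg} we collect what we need on the Legendre family, and in \S\ref{int} we use it to produce functions with integer values. In \S\ref{sec2} we prove Theorem \ref{univ} and Corollary \ref{undec}. In \S\ref{real} we treat real trajectories, and in \S\ref{prob} we state what remains open.

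\section{Proof of Theorem \ref{three}}\label{sec1}

The surface $t\,q(t)(u+q(t))=0$ is invariant under (\ref{main}), because $\dot t=0$ on $t=0$, and $\dot t=\dot u=0$ on the other components. Since $q(1)=6$, the leaf $L$ does not meet this surface. Therefore $u$ is a local coordinate on $L$ and $dt/du=t$. Define
$$
\eta:=\frac{1}{z+q(e^z)}\cdot\frac{d\,q(e^z)}{q(e^z)},\qquad
Z:=\{z\in\C\mid q(e^z)(z+q(e^z))=0\}.
$$
The set $Z$ is closed and discrete, and
\begin{equation}\label{leaf1}
L=\Big\{\Big(e^z,\ z,\ \int_\gamma\eta\Big)\ \Big|\ \gamma\hbox{ is a path in }\C\setminus Z\hbox{ from $0$ to $z$}\Big\}.
\end{equation}

{\it Proof of 1.} The zeros of $q(e^z)$ are simple. They are the points $z=2\pi i\rho$ with $\rho\in\frac12+\Z$ or $\rho\in\pm\frac13+\Z$. At such a point the residue of $\eta$ is $1/z$, and the corresponding period is $1/\rho$. So the group of periods of $\eta$ contains $2/n$ for all odd $n$, and $3/n$ for all $n$ prime to $3$. It then contains $1=3-2$, hence $1/n$ for odd $n$ and $1/2^a$ for all $a\geq0$. These numbers generate $\Q$.

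{\it Proof of 2.} Suppose that $\sum_jF_j(t,u)y^j$ vanishes on $L$. By part 1 and (\ref{leaf1}), for each $z\notin Z$ the polynomial $\sum_jF_j(e^z,z)y^j$ has infinitely many roots. Thus every $F_j(e^z,z)$ vanishes identically, and so $F_j=0$.

{\it Proof of 3.} If $z$ and $e^z$ are algebraic then $z=0$, by the Hermite--Lindemann theorem. This is the first assertion. The last coordinate of an algebraic point is therefore a period of $\eta$, and it has the form
$$
y=a+2\pi i\sum_{j}n_j\rho_j,\qquad a\in\Q,\ n_j\in\Z.
$$
Here the sum is finite and $\rho_j$ is the residue of $\eta$ at a zero $z_j$ of $z+q(e^z)$. The number $e^{z_j}$ is algebraic over $\Q(z_j)$, and so is $\rho_j\in\Q(z_j,e^{z_j})$. We have $z_j\notin2\pi i\Q$. Otherwise $z_j=-q(e^{z_j})$ would be algebraic, hence zero, whereas $0\notin Z$.

Choose a basis $w_0=2\pi i,w_1,\ldots,w_k$ of the $\Q$-vector space spanned by $2\pi i$ and the $z_j$, taking $w_1,\ldots,w_k$ among the $z_j$. Schanuel's conjecture says that the numbers $w_l,e^{w_l}$, $0\leq l\leq k$, generate a field of transcendence degree at least $k+1$. Each $e^{w_l}$ is algebraic over $\Q(w_l)$, so $w_0,\ldots,w_k$ are algebraically independent.

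Let $\nu$ be the $w_0$-adic valuation of $\bar\Q(w_0,\ldots,w_k)$, extended to the algebraic closure of this field. As $z_j$ is a linear form in the $w_l$ which is not a multiple of $w_0$, the valuation $\nu$ is trivial on $\bar\Q(z_j)$ and on its algebraic closure. Hence $\nu(\rho_j)\geq0$ and $\nu(y-a)>0$. Since $y-a$ is algebraic, it is zero. \qed

\begin{rem}\rm
With $q=t+1$ the equation (\ref{main}) has degree three, and its leaf contains $(1,0,2a/n)$ for all $a\in\Z$ and all odd $n$. For a number field $K$ and $m\geq3$, take a $\Q$-basis $e_1,\ldots,e_k$ of $K^{m-2}$ and $k$ disjoint pairs of distinct primes. Let $q_j$ be the product of the cyclotomic polynomials of the primes in the $j$-th pair, let $q=\prod q_j$, and replace the last line of (\ref{main}) by $\dot y=tq\sum_j(q_j'/q_j)e_j$. The proofs of parts 1 and 2 then give a Zariski dense leaf in $\C^m$ which contains $\{(1,0)\}\times K^{m-2}$.
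\end{rem}

\section{Admissible functions}\label{adm}

We fix an integer $n\geq1$, which will later be the number of unknowns of a Diophantine equation. Put
$$
d:=2^{n+1},\qquad U:=\{x\in\C\mid x(x^d-1)\neq0\}.
$$
Let $\Omega$ be the universal covering of $U$. It is biholomorphic to the unit disk. We regard $x$ as a function on $\Omega$, and a prime denotes the derivative with respect to $x$. We fix a point $o\in\Omega$ with $x(o)=\frac13$ and define
$$
\Sigma:=\{\sigma\in\Omega\mid x(\sigma)=-\tfrac13\}.
$$
The points of $\Sigma$ correspond to the homotopy classes of paths in $U$ from $\frac13$ to $-\frac13$.

An algebra of meromorphic functions on $\Omega$ is called \emph{admissible} if it is finitely generated over $\Q$, it is stable under derivation, and each of its elements is holomorphic at $o$ with a rational value there. A function is \emph{admissible} if it belongs to an admissible algebra. Finitely many admissible algebras generate an admissible one. The following facts are obtained by adjoining the functions in question to an admissible algebra:
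\begin{enumerate}
\item[(a)] If $f$ is admissible and $f(o)\neq0$, then $1/f$ is admissible.
\item[(b)] If $f$ is admissible and holomorphic on $\Omega$, and $f(o)=0$, then $e^f$ is admissible.
\item[(c)] Consider a linear differential system, homogeneous or not, with coefficients in $\Q[x,\frac1{x(x^d-1)}]$. The entries of a solution with rational initial values at $o$ are admissible and holomorphic on $\Omega$.
\end{enumerate}

We denote by $\RR$ the $\Q$-algebra of those functions $\Sigma\to\C$ which are restrictions of admissible functions \emph{holomorphic on all of} $\Omega$. We will use the entire function
$$
\E(z):=\frac{e^z-1}{z},\qquad \E(0)=1.
$$
It allows us to divide without creating poles. In this way we avoid the analogues of the points $z_j$ of \S\ref{sec1}, for which Schanuel's conjecture was needed.

\begin{prop}\label{closed}
Let $\varphi\in\RR$.
\begin{enumerate}
\item The functions $e^\varphi$ and $\E(\varphi)$ belong to $\RR$.
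\item There is an admissible function $R$, holomorphic on $\Omega\setminus\Sigma$, such that the residue of $R\,dx$ at each $\sigma\in\Sigma$ is $\varphi(\sigma)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f$ be a holomorphic admissible extension of $\varphi$. The function $g:=(1-3x)/2$ vanishes at $o$ and equals $1$ on $\Sigma$. After adding to $f$ a rational multiple of $1-g$, we may assume that $f(o)\neq0$. By (a) and (b) the functions
$$
e^{gf}\qquad\hbox{and}\qquad\frac{e^{gf}-1}{f}=g\,\E(gf)
$$
are admissible. They are holomorphic on $\Omega$, and their restrictions to $\Sigma$ are $e^\varphi$ and $\E(\varphi)$. For the second part take $R=f/(x+\frac13)$.
\end{proof}

Consider the branches, vanishing at $o$, of
\begin{equation}\label{logs}
\ell:=\log\frac{3(1-x)}2,\qquad h:=\log(9x^2),\qquad
u_j:=\log\frac{1+x^{2^j}}{1+3^{-2^j}},\quad j=1,\ldots,n.
\end{equation}
The polynomials $1-x$ and $1+x^{2^j}$ divide $x^d-1$, so these functions are admissible and holomorphic by (c). At every point of $\Sigma$ we have
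\begin{equation}\label{values}
e^\ell=2,\qquad u_j\in2\pi i\Z,\qquad h=2\pi i\mu\ \hbox{ with $\mu$ an odd integer}.
\end{equation}
For a point $\sigma$ given by a path $\gamma$, the integer $\mu(\sigma)$ is the winding number around $0$ of the image of $\gamma$ under $x\mapsto x^2$.

\section{The Legendre family}\label{leg}

Consider the elliptic curves
$$
E_\lambda:\ \zeta^2=\xi(\xi-1)(\xi-\lambda),\qquad\lambda\in\C\setminus\{0,1\},
$$
and their period matrix
$$
\Pi(\lambda)=\mat{\omega_1}{\eta_1}{\omega_2}{\eta_2},\qquad
\omega_j=\int_{\delta_j}\frac{d\xi}{\zeta},\quad
\eta_j=\int_{\delta_j}\frac{\xi\,d\xi}{\zeta},
$$
where $\delta_1,\delta_2$ is a continuous basis of $H_1(E_\lambda,\Z)$. We recall some classical facts. The matrix $\Pi$ is invertible and satisfies the Gauss--Manin equation $d\Pi=\Pi\,G\,d\lambda$, where $G$ has entries in $\Q[\lambda,\frac1{\lambda(\lambda-1)}]$. The monodromy acts on $\Pi$ from the left. For a suitable basis and suitable simple loops around $0$ and $1$, it is given by
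$$
A_1=\mat1201,\qquad A_2=\mat10{-2}1.
$$
These matrices generate a free group $\Gamma$ of rank two, so the monodromy representation of $\pi_1(\C\setminus\{0,1\})$ is faithful. The elements of $\Gamma$ have diagonal entries congruent to $1$ modulo $4$ and even off-diagonal entries.

For algebraic $\lambda$ we need two transcendence results. The quotient $\eta_1/\omega_1$ is transcendental (Schneider \cite{sch}). If $E_\lambda$ has no complex multiplication, then $\omega_1,\omega_2,\eta_1,\eta_2$ are linearly independent over $\bar\Q$ (Masser \cite{mas}).

The maps $x\mapsto x^2$ and $x\mapsto x^d$ send $U$ into $\C\setminus\{0,1\}$. By analytic continuation from $o$ we obtain two matrix functions on $\Omega$:
$$
Y_k:=\Pi(3^{-k})^{-1}\,\Pi(x^k),\qquad k=2,\ d.
$$
They satisfy $Y_k'=kx^{k-1}Y_k\,G(x^k)$ and $Y_k(o)=I$. By (c) their entries are admissible and holomorphic. The next statement, and its proof by linear independence of periods, are in the spirit of \cite[Theorem 2]{mov}.

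\begin{prop}\label{one}
Let $z\in\Omega$. If $x(z)$, $\ell(z)$ and the entries of $Y_d(z)$ are algebraic, then $z=o$.
\end{prop}
\begin{proof}
Both $\ell(z)$ and $e^{\ell(z)}$ are algebraic. Hence $\ell(z)=0$ and $x(z)=\frac13$, so $z$ corresponds to a loop in $U$. Let $M\in\Gamma$ be the monodromy along its image under $x\mapsto x^d$. This map is an unramified covering of $\C\setminus\{0,1\}$ by $U$, and so it is injective on fundamental groups. It is therefore enough to show that $M=I$.

At $\lambda=3^{-d}$ we have $M\Pi=\Pi\,Y_d(z)$. The first column of this equality is
$$
M\begin{pmatrix}\omega_1\\\omega_2\end{pmatrix}
=\alpha\begin{pmatrix}\omega_1\\\omega_2\end{pmatrix}
+\beta\begin{pmatrix}\eta_1\\\eta_2\end{pmatrix},\qquad\alpha,\beta\in\bar\Q.
$$
If $E_\lambda$ has no complex multiplication, Masser's theorem gives $\beta=0$. Otherwise $\omega_2/\omega_1$ is algebraic, and Schneider's theorem gives $\beta=0$. In both cases $M$ fixes the non-real number $\omega_1/\omega_2$, so it has finite order. As $\Gamma$ is free, $M=I$.
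\end{proof}

\begin{lemm}\label{six}
A loop in $\C\setminus\{0,1\}$ whose monodromy has trace $6$ has winding number $\pm1$ around $0$.
\end{lemm}
\begin{proof}
Up to sign, the winding number is the sum of the exponents of $A_1$ in the monodromy $M$, and this sum is invariant under conjugation in $\Gamma$. Write
$$
M=\mat{3+e}{b}{c}{3-e},\qquad e\equiv2\pmod4,\qquad bc=8-e^2\neq0.
$$
Conjugation by $A_1^{\pm1}$ or $A_2^{\pm1}$ replaces $e$ by $e\pm2c$ or $e\pm2b$. Choose $M$ in its conjugacy class with $|e|$ minimal. Then $|b|,|c|\geq|e|$, so $|8-e^2|\geq e^2$. This forces $e=\pm2$ and $b=c=\pm2$. The four matrices obtained are $(A_1A_2^{-1})^{\pm1}$ and $(A_2^{-1}A_1)^{\pm1}$.
\end{proof}

\section{Functions with integer values}\label{int}

\begin{prop}\label{oper}
Let $k\in\RR$ take only integer values. Then $\RR$ contains the functions $2^k$ and $\frac1{2k+1}$, as well as the function $[k=0]$ which is $1$ at the zeros of $k$ and $0$ elsewhere.
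\end{prop}
\begin{proof}
For an odd integer $a$ we have $\E(\pi ia)=-2/(\pi ia)$, and for a non-zero integer $a$ we have $\E(2\pi ia)=0$. Therefore (\ref{values}) gives
$$
2^k=e^{k\ell},\qquad
\frac1{2k+1}=-\frac h4\,\E\Big(\frac{(2k+1)h}2\Big),\qquad
[k=0]=\E(kh)
$$
on $\Sigma$. Now apply Proposition \ref{closed}.
\end{proof}

\begin{prop}\label{tuples}
There are $w,k_1,\ldots,k_n\in\RR$ with the following properties:
\begin{enumerate}
\item The function $2\pi i\,w$ takes values in $\{0,1,-1\}$, and each $k_j$ takes values in $\Z$.
\item For every $\kappa\in\Z^n$ there is $\sigma\in\Sigma$ such that $w(\sigma)\neq0$ and $(k_1(\sigma),\ldots,k_n(\sigma))=\kappa$.
\end{enumerate}
\end{prop}
\begin{proof}
The map $x\mapsto x^2$ sends a path from $\frac13$ to $-\frac13$ to a loop based at $\frac19$. Hence $Y_2(\sigma)$ is conjugate to the monodromy of the loop attached to $\sigma$, and the trace $\tau$ of $Y_2$ takes integer values on $\Sigma$. Define
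$$
w:=-\frac14\,[\tau-6=0]\;\E\Big(\frac h2\Big)=\frac{[\tau-6=0]}{2\pi i\mu},\qquad k_j:=w\,u_j.
$$
These functions belong to $\RR$. By Lemma \ref{six} we have $\mu=\pm1$ wherever $\tau=6$. Together with (\ref{values}) this proves part 1.

Take a loop at $\frac19$ with monodromy $A_1A_2^{-1}$. Its trace is $6$, and its winding number around $0$ is odd. So it lifts under $x\mapsto x^2$ to a path in $\C\setminus\{0,\pm1\}$ from $\frac13$ to $-\frac13$. After a small deformation this path lies in $U$, and it defines a point of $\Sigma$ at which $w\neq0$.

The polynomials $1+x^{2^j}$ have simple zeros, no two of them have a common zero, and none vanishes at $0$ or $\pm1$. Precede our path by a loop in $U$ which goes to a point near a zero of $1+x^{2^j}$, turns once around that zero and returns the same way. This loop is contractible in $\C\setminus\{0,\pm1\}$, so $\tau$, $h$ and $w$ do not change. The value of $u_j$ changes by $\pm2\pi i$, according to the orientation, and the other $u_l$ do not change. By repeating this operation we reach any $\kappa\in\Z^n$.
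\end{proof}

\section{Proof of Theorem \ref{univ}}\label{sec2}

We use two theorems on recursively enumerable sets. Here $\N=\{0,1,2,\ldots\}$.

\medskip
\noindent{\bf Theorem A} (Davis, Putnam, Robinson and Matiyasevich, see \cite{mat}).
{\it Every recursively enumerable subset of $\Z^k$ is the projection to the first $k$ coordinates of the set of zeros in $\Z^n$ of a polynomial with integer coefficients, for some $n\geq k$.}

\medskip
\noindent{\bf Theorem B} (Matiyasevich \cite{mat74}, see also \cite{jm}).
{\it For every recursively enumerable set $T\subset\N^k$ there are $r\geq k$ and a finite system of polynomial equations with integer coefficients in $y_1,\ldots,y_r,2^{y_1},\ldots,2^{y_r}$, whose set of solutions in $\N^r$ is mapped bijectively onto $T$ by the projection to the first $k$ coordinates.}

\medskip
{\it Proof of 1.} The set
$$
\Big\{(a,b,c)\in\Z^r\times\Z\times\Z\ \Big|\ \frac{2^ca}{2b+1}\in\Lambda\Big\}
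$$
is recursively enumerable. Let $P$ be a polynomial in $n$ variables given by Theorem A for this set, and use this $n$ in \S\S\ref{adm}--\ref{int}. With the functions of Proposition \ref{tuples}, define
$$
\varphi=(\varphi_1,\ldots,\varphi_r):=
w\cdot[P(k_1,\ldots,k_n)=0]\cdot\frac{2^{k_{r+2}}}{2k_{r+1}+1}\cdot(k_1,\ldots,k_r).
$$
By Proposition \ref{oper} we have $\varphi\in\RR^r$. All the values of $2\pi i\varphi$ lie in $\Lambda$, and every element of $\Lambda$ is such a value up to sign. In particular,
\begin{equation}\label{gen}
\Lambda\hbox{ is generated by the vectors }2\pi i\varphi(\sigma),\quad\sigma\in\Sigma.
\end{equation}

Let $R=(R_1,\ldots,R_r)$ be given by Proposition \ref{closed} for $\varphi_1,\ldots,\varphi_r$. Choose an admissible algebra which contains
$$
x,\quad\frac1{x(x^d-1)},\quad\frac1{3x+1},\quad\ell,\quad R_1,\ldots,R_r
$$
and the entries of $Y_d$. Let $f=(f_1,\ldots,f_s)$ be a system of generators of this algebra with $f_1=x$. There are polynomials $F_j,H_j$ with rational coefficients such that $f_j'=F_j(f)$ and $R_j=H_j(f)$, and we take $F_1=1$. Consider the system
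\begin{equation}\label{field}
\dot t_j=F_j(t),\quad j=1,\ldots,s,\qquad\qquad
\dot y_j=H_j(t),\quad j=1,\ldots,r.
\end{equation}
It has no singular point, and a constant multiple of it has integer coefficients. Put $p:=f(o)\in\Q^s$ and let $L$ be the leaf through $(p,0)$.

Let $\Omega_0$ be the complement in $\Omega$ of the poles of the $f_j$. It is connected, it contains $o$, and it does not meet $\Sigma$. We claim that
\begin{equation}\label{leaf2}
L=\Big\{\Big(f(z),\ \int_\gamma R\,dx\Big)\ \Big|\ \gamma\hbox{ is a path in }\Omega_0\hbox{ from $o$ to $z$}\Big\}.
\end{equation}
The right-hand side is swept out by the continuations of a solution of (\ref{field}), so it is contained in $L$. Conversely, $t_1$ is a local coordinate at every point of $L$. A path in $L$ starting at $(p,0)$ is therefore a holomorphic continuation of the germ of $(f,\int R\,dx)$ along a path in the $x$-plane. The product of $x(x^d-1)$ with some polynomial in $f$ equals $1$, and this identity persists under continuation. So the path lies in $U$ and lifts to $\Omega$. The lift avoids the poles of $f$, since the continuation is holomorphic. This proves (\ref{leaf2}).

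The functions $x$ and $\ell$ are polynomials in $f$ and are algebraically independent, so $L$ is transcendental. If a point of (\ref{leaf2}) is algebraic then $z=o$, by Proposition \ref{one}. In this case $\gamma$ is a loop. Since $\Omega$ is a disk and $R$ is holomorphic outside $\Sigma$, the residue theorem gives
\begin{equation}\label{res}
\int_\gamma R\,dx=\sum_{\sigma\in\Sigma}n_\sigma\cdot2\pi i\varphi(\sigma),
\end{equation}
where $n_\sigma$ is the winding number of $\gamma$ around $\sigma$. Every finitely supported family of integers $(n_\sigma)$ is realized by a loop in $\Omega_0$ based at $o$. By (\ref{gen}) the integrals (\ref{res}) are exactly the elements of $\Lambda$.

\medskip
{\it Proof of 2.} Let $S_0,S_1,\ldots$ be a standard enumeration of the recursively enumerable subsets of $\Q$, so that $\{(a,c)\mid a\in S_c\}$ is recursively enumerable. Every rational number can be written in exactly one way as a reduced fraction $(y_1-y_2)/(y_3+1)$ with $y_1,y_2,y_3\in\N$ and $y_1y_2=0$. Apply Theorem B to the set of $(y_1,y_2,y_3,y_4)\in\N^4$ such that $(y_1,y_2,y_3)$ represents in this way an element of $S_{y_4}$.

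We enlarge the resulting system as follows. For each unknown $y_j$ we add an unknown $\tilde y_j$ and the equation $\tilde y_j=2^{y_j}$. If $y_j$ and $\tilde y_j$ are integers, this forces $y_j\geq0$. We also add a rational unknown $y_0$, a parameter $c$, and the equations
$$
y_0(y_3+1)=y_1-y_2,\qquad y_4=c.
$$
After renumbering the unknowns, we have an integer $r$ and finitely many polynomials $Q_l$ with integer coefficients such that, for each $c\in\N$, the coordinate $y_0$ is a bijection from
$$
W_c:=\{y\in\Q\times\Z^r\mid Q_l(c,y,2^{y_1},\ldots,2^{y_r})=0\hbox{ for all }l\}
$$
onto $S_c$.

Carry out the construction of part 1 for $\Lambda=\Q\times\Z^r$, numbering the components $\varphi_j$ and $y_j$ from $0$ to $r$. For $j\geq1$, let $\tilde R_j$ be given by Proposition \ref{closed} for $\ell\varphi_j\in\RR$. Include these functions in the admissible algebra and write $\tilde R_j=\tilde H_j(f)$. We extend (\ref{field}) to new variables $c,v_j,b_l$ by
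\begin{equation}\label{field2}
\dot c=0,\qquad\dot v_j=\tilde H_j(t)\,v_j,\qquad\dot b_l=\dot Q_l\,b_l.
\end{equation}
Here $\dot Q_l$ is the polynomial obtained by differentiating $Q_l(c,y,v)$ by means of the preceding equations. Let $X$ be a multiple of this vector field with integer coefficients, and take $y_0$ as the first coordinate.

Let $S=S_c$ be non-empty and choose $y^*\in W_c$. Let $L$ be the leaf of $X$ through the rational point with this value of $c$ and
\begin{equation}\label{start}
t=p,\qquad y=y^*,\qquad v_j=2^{y_j^*},\qquad b_l=1.
\end{equation}
As in (\ref{leaf2}), its points are given by
$$
t=f(z),\quad y=y^*+\int_\gamma R\,dx,\quad
v_j=2^{y_j^*}\exp\int_\gamma\tilde R_j\,dx,\quad
b_l=\exp Q_l(c,y,v),
$$
and $L$ is transcendental. At an algebraic point we again have $z=o$, so $\gamma$ is a loop. For $j\geq1$ the numbers $2\pi i\varphi_j(\sigma)$ are integers and $e^{\ell(\sigma)}=2$. Therefore
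$$
\exp\int_\gamma\tilde R_j\,dx
=\exp\sum_\sigma n_\sigma\cdot2\pi i\varphi_j(\sigma)\,\ell(\sigma)
=2^{\,y_j-y_j^*}.
$$
It follows that the points of $L$ with $z=o$ are parametrized bijectively by $y\in\Q\times\Z^r$, and that $v_j=2^{y_j}$ at each of them. All their coordinates are rational, with the possible exception of the $b_l$. Since $Q_l(c,y,v)$ is rational, the Hermite--Lindemann theorem says that $b_l$ is algebraic exactly when $Q_l(c,y,v)=0$, and then $b_l=1$. So the algebraic points of $L$ are rational and correspond bijectively to $W_c$, hence to $S$. \qed

\begin{proof}[Proof of Corollary \ref{undec}]
Let $T$ be a recursively enumerable set of primes which is not recursive, and let $\Lambda\subset\Q$ be generated by their reciprocals. The reciprocal of a prime lies in $\Lambda$ if and only if that prime lies in $T$. The first assertion now follows from part 1 of Theorem \ref{univ}.

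Given a Turing machine, we can compute an index $c$ such that $S_c=\{0,1\}$ if the machine halts and $S_c=\{0\}$ otherwise. A search finds the element $y^*\in W_c$ with $y_0^*=0$. The leaf of $X$ through the point (\ref{start}) has a second algebraic point if and only if the machine halts.
\end{proof}

\section{A real trajectory}\label{real}

So far the algebraic points have been reached by continuation in complex time. The division by $2\pi i$ also works along a real trajectory. In particular, the Hermite--Lindemann theorem does not extend to real polynomial flows.

\begin{theo}\label{orbit}
There is a polynomial vector field in $\R^4$ with rational coefficients which has a periodic orbit of period $4$ through an integer point, and this orbit is not contained in any algebraic curve. Its graph is thus a transcendental trajectory in $\R^5$ with infinitely many integer points.
\end{theo}
\begin{proof}
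For $g\in\Q(i)[u]$ consider the following system in $\C^2=\R^4$, with real time and initial point $(u,t)=(0,1)$:
$$
\dot u=-i(t-i)\big(u+(t-i)g(u)\big),\qquad\dot t=t\,\dot u.
$$
Its real and imaginary parts have rational coefficients. The solution stays on the curve $t=e^u$, where the system becomes $\dot u=\phi(u)$ with $\phi$ entire. Put $a:=\pi i/2$ and $\phi_0(u):=a(u-a)$. For every $g$ we have $\phi(a)=0$ and $\phi'(a)=a$.

In the closed disk $D=\{|u-a|\leq2\}$ the only zero of $e^u-i$ is $a$, and it is simple. Hence there is a function $g_0$, holomorphic near $D$ and independent of $g$, such that
$$
\phi=\phi_0-i(e^u-i)^2(g-g_0).
$$
Choose $g$ uniformly close to $g_0$ on $D$. Then $1/\phi=1/\phi_0+\varepsilon$, where $\varepsilon$ is holomorphic and uniformly small on $D$. The function
$$
\psi(u):=(u-a)\exp\Big(a\int_a^u\varepsilon\Big)
$$
is close to $u-a$ and satisfies $\psi'\phi=a\psi$. By Rouch\'e's theorem it has a holomorphic inverse on the disk of radius $1.8$ around $0$, and this disk contains $\psi(0)$ because $\pi/2<1.8$. At time $\theta$ the solution is therefore $u=\psi^{-1}(e^{\pi i\theta/2}\psi(0))$, which has period $4$.

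If the orbit lay in a real algebraic curve, then $u$ and $t=e^u$ would be algebraically dependent along an arc, which is impossible.
\end{proof}

\section{Some problems}\label{prob}

The algebraic points of our complex leaves form a discrete set in the topology of the leaf, although they may be dense in a line of the ambient space. This is why Theorem \ref{three} is compatible with the bounds of \cite{bin,gas}. They also lie in a subvariety of codimension at least two, because the Hermite--Lindemann theorem fixes the value of a logarithm and of its argument. The method used here cannot remove these restrictions, and it needs at least three variables. It leaves open the following questions about transcendental leaves of polynomial vector fields over $\bar\Q$:
\begin{enumerate}
\item Can a compact subset of such a leaf contain infinitely many algebraic points?
\item Can its algebraic points be Zariski dense in the Zariski closure of the leaf?
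\item Can such a leaf in $\C^2$ have infinitely many algebraic points?
\end{enumerate}

\end{document}
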